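# Zeta functions of orders on surfaces by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Chan–Lynch product formula for the zeta function of a two-dimensional order. Counting pairs of left ideals with semisimple quotient in two ways gives a functional equation, and iterating it gives the product. Hey's formula, an input to the earlier proofs, follows from the same identity. We also derive the multivariable and global formulas of Chan and Lynch, without using the local classification of orders.

## 1. The theorem, earlier proofs, and what is new

Modules are left modules. For a ring $A$, let $\zeta_A(s)=\sum_I [A:I]^{-s}$ be the formal Dirichlet series over the left ideals of finite index. An element $z$ is *regular normal* if it is a non-zero-divisor and $zA=Az$.

**Theorem 1** ([CL, Theorem 1.1]). *Let $A$ be a ring with $A/\operatorname{rad}A\cong M_r(\mathbb F_q)^m$. Suppose that $z\in\operatorname{rad}A$ is regular normal and that $\bar A=A/zA$ is a product of maximal orders over discrete valuation rings. Then*
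$$\zeta_A(s)=\prod_{n=0}^{\infty}\zeta_{\bar A}\big((n+1)s-n\big),\qquad \zeta_{\bar A}(s)=\prod_{j=0}^{r-1}(1-q^{j-rs})^{-m}.$$

In [CL], $A$ is also assumed to be an order over a two-dimensional local normal domain. We do not need this.

**Earlier proofs.** The formula for $\zeta_{\bar A}$ is due to Hey [He]. The case of a commutative regular local ring is due to Lustig [Lu]. Theorem 1 first appeared in Lynch's thesis. The simplest proofs I know are Lynch's streamlined proof [Ly, §§3–4 and Appendix A] and the Hecke-operator proof of Chan and Lynch [CL, §3]. Both develop Lustig's method, which has four stages:

1. Filter $z$-adically, attaching a chain of left ideals of $\bar A$ to each left ideal of $A$.
2. Count the lifts at each step of the chain.
3. Sum over all chains, using Hall numbers in [Ly], and Hecke operators and a graded Grothendieck group in [CL].
4. Substitute Hey's formula, which is proved separately.

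**What is new.** The proof in §2 has none of these stages. It uses $z$ only to compare the generators of an ideal $I$ with the socle of $A/I$. A single double count then gives both formulas of Theorem 1. The only outside inputs are Gauss's binomial theorem and the fact that maximal orders over discrete valuation rings are principal ideal rings.

Section 2 is the complete proof of Theorem 1. The later sections recover the other zeta function formulas:

- Section 3 obtains the multivariable version [CL, Theorem 3.12] by the same count.
- Section 4 obtains the global formulas [CL, Theorems 1.2 and 1.3]. A trace-form argument replaces the classification of [CI] used in [CL]. This also removes the hypotheses on roots of unity and on rationality of singular points.

**Borrowed ideas.** The commutative case of Lemma 2 is classical; see for example [EL]. The exact sequence (1) appears in [Ly] and [CL], where it is used to count lifts. Möbius inversion in dimension one is Solomon's method [So]; see also [Ly, Appendix A]. Pairs of ideals with semisimple quotient and $q$-binomial inversion are used in [HS] to study the strata of $\operatorname{Hilb}^n(\mathbb C^2)$ by number of generators. I have not seen the product formula derived from the functional equation (4) below.

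## 2. Proof of Theorem 1

We use two textbook facts.

**(A)** One-sided ideals of a maximal order over a discrete valuation ring are principal ([AG, §3], [Re, §18]).

So a finite-index left ideal of $\bar A$ has the form $\bar A\pi\cong\bar A$, with $\pi$ invertible in the ambient algebra. If the ideal is two-sided, then $\bar A\subseteq\pi^{-1}\bar A\pi$, and maximality gives $\bar A\pi=\pi\bar A$.

**(B)** (Gauss) If $\binom ak_q$ is the number of $k$-dimensional subspaces of $\mathbb F_q^a$, then
$$\sum_{k=0}^a(-1)^kq^{k(k-1)/2}\binom ak_q x^k=\prod_{j=0}^{a-1}(1-q^jx).$$

For a module $N$, write $\ell(N)$ for its length, $\operatorname{top}N=N/(\operatorname{rad}A)N$ for its largest semisimple quotient, and $\operatorname{soc}N$ for its largest semisimple submodule. The letters $I,J$ denote left ideals of finite index.

**Lemma 2.** *Under the hypotheses of Theorem 1, every $I$ satisfies:*

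$(*)$ *If the simple modules occur in $\operatorname{soc}(A/I)$ with multiplicities $a_1,\dots,a_m$, then they occur in $\operatorname{top}I$ with multiplicities $r+a_1,\dots,r+a_m$, in some order.*

*Proof.* Let $\bar I$ be the image of $I$ in $\bar A$, and put $K=(I\cap zA)/zI$. The exact sequence of $\bar A$-modules
$$0\to K\to I/zI\to\bar I\to0\tag{1}$$
splits, because $\bar I\cong\bar A$. Since $z\in\operatorname{rad}A$, we get $\operatorname{top}I\cong\operatorname{top}A\oplus\operatorname{top}K$. Each simple module occurs $r$ times in $\operatorname{top}A$.

The map $a+I\mapsto za+zI$ is a bijection from $\{n\in A/I: zn=0\}$ onto $K$. It is semilinear for the automorphism $\sigma$ of $A$ defined by $za=\sigma(a)z$, and its domain contains $\operatorname{soc}(A/I)$. So $K$ is finite, and $\operatorname{soc}K$ is $\operatorname{soc}(A/I)$ with the simple modules permuted by $\sigma$.

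It remains to see that $\operatorname{top}K\cong\operatorname{soc}K$. Let $S$ be a simple module, with annihilator $\pi\bar A=\bar A\pi$. The $S$-isotypic parts of $\operatorname{top}K$ and $\operatorname{soc}K$ are the cokernel and the kernel of multiplication by $\pi$ on the finite group $K$. These have the same order. ∎

Put
$$t=q^{-rs},\qquad p(x)=\prod_{j=0}^{r-1}(1-q^jx)^m.$$
Each simple module has $q^r$ elements, so $[A:I]^{-s}=t^{\ell(A/I)}$.

**Proposition 3.** *Let $A$ be any ring with $A/\operatorname{rad}A\cong M_r(\mathbb F_q)^m$ in which every $I$ satisfies $(*)$. Then $\zeta_A(s)=\prod_{n\ge0}p(q^{rn}t^{n+1})^{-1}$.*

*Proof.* Every $I$ has finite top, hence finitely many maximal submodules. So there are finitely many $I$ of each colength.

Let $S_1,\dots,S_m$ be the simple modules. For $V=\bigoplus_i S_i^{a_i}$, put
$$\mu(V)=\prod_i(-1)^{a_i}q^{a_i(a_i-1)/2},\qquad p_V(x)=\prod_i\prod_{j=0}^{a_i-1}(1-q^jx).$$
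A submodule of $V$ amounts to a subspace of each $\mathbb F_q^{a_i}$. So (B) and the symmetry $\binom ak_q=\binom a{a-k}_q$ give
$$\sum_{U\subseteq V}\mu(U)x^{\ell(U)}=p_V(x)=\sum_{U\subseteq V}\mu(V/U)x^{\ell(V/U)}.\tag{2}$$

Now sum $\mu(J/I)\,x^{\ell(J/I)}\,t^{\ell(A/I)}$ over all pairs $I\subseteq J$ with $J/I$ semisimple, and call the result $G(x)\in\mathbb Z[x][[t]]$. For fixed $I$, the module $J/I$ runs over the submodules of $\operatorname{soc}(A/I)$. For fixed $J$, it runs over the quotients of $\operatorname{top}J$. Hence by (2),
$$G(x)=\sum_I t^{\ell(A/I)}\,p_{\operatorname{soc}(A/I)}(x)=\sum_J t^{\ell(A/J)}\,p_{\operatorname{top}J}(tx).\tag{3}$$

We have $p_V(0)=1$ for all $V$, and $p_V(1)=0$ for $V\neq0$. So the first sum gives
$$G(0)=\zeta_A(s),\qquad G(1)=1.$$
By $(*)$, we have $p_{\operatorname{top}J}(y)=p(y)\,p_{\operatorname{soc}(A/J)}(q^ry)$. So the second sum gives
$$G(x)=p(tx)\,G(q^rtx).\tag{4}$$
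Applying (4) $N$ times, starting from $x=1$, we get
$$1=G(q^{rN}t^N)\prod_{n=0}^{N-1}p(q^{rn}t^{n+1}).$$
Since $G(q^{rN}t^N)\equiv G(0)\pmod{t^N}$, letting $N\to\infty$ finishes the proof. ∎

*Proof of Theorem 1.* Identity (3) used only the finiteness of the tops, so it also holds for the ring $\bar A$. There every $J$ is isomorphic to $\bar A$, and (3) at $x=1$ reads $1=p(t)\zeta_{\bar A}(s)$. This is Hey's formula.

Replacing $s$ by $(n+1)s-n$ replaces $t$ by $q^{rn}t^{n+1}$. So Lemma 2 and Proposition 3 give the product formula. ∎

## 3. The multivariable version

Let $A$ be a noetherian ring with $A/\operatorname{rad}A$ finite, and let $z\in\operatorname{rad}A$ be regular normal. Let $S_1,\dots,S_g$ be the simple modules, and define a permutation $\sigma$ by $S_{\sigma i}\cong zA\otimes_AS_i$.

For a finite module $N$, put $t^{[N]}=\prod_it_i^{n_i}$, where $n_i$ is the multiplicity of $S_i$ as a composition factor. For a finitely generated module $M$, put $Z_M=\sum_It^{[M/I]}$, summed over the submodules of finite index.

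**Theorem 4** ([CL, Theorem 3.12]). *Let $M$ be finitely generated and projective. Suppose that every finite-index submodule of $\bar M=M/zM$ is isomorphic to $\bar M$. Put $c_i=|\operatorname{Hom}(M,S_i)|$. Then*
$$Z_M=\prod_{n\ge0}Z_{\bar M}\big(\Xi_n(t_1),\dots,\Xi_n(t_g)\big),\qquad \Xi_n(t_i)=t_i\prod_{k=1}^nc_{\sigma^ki}\,t_{\sigma^ki}.$$

*Proof.* Let $I\subseteq M$ have finite index, and put $K=(I\cap zM)/zI$. The proof of Lemma 2 gives
$$\operatorname{top}I\cong\operatorname{top}M\oplus\big(zA\otimes_A\operatorname{soc}(M/I)\big),$$
provided that each maximal two-sided ideal of the finite ring $B=\bar A/\operatorname{ann}K$ has the form $\pi B=B\pi$. We check this.

A simple $B$-module $S$ is a composition factor of $M/zI$. Hence it is a composition factor of a finite quotient of some $P=z^kM/z^{k+1}M$. This $P$ is a twist of $\bar M$, so it is $\bar A$-projective and isomorphic to all its finite-index submodules. Thus there is an exact sequence $0\to P\to P\to S\to0$. For every simple $B$-module $T$, it follows that
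$$|\operatorname{Ext}^1_B(S,T)|\le|\operatorname{Ext}^1_{\bar A}(S,T)|=|\operatorname{Hom}(S,T)|.$$
So $B$ is a product of matrix rings over local rings $(B_0,\mathfrak n)$ with $|\mathfrak n/\mathfrak n^2|\le|B_0/\mathfrak n|$. By Nakayama's lemma, one element generates $\mathfrak n$ on both sides, as required.

Now run the double count with variables $x_i,t_i$ for each $S_i$, using $q_i=|\operatorname{End}S_i|$ in the $i$-th factors of $\mu$ and $p_V$. With $p=p_{\operatorname{top}M}$, equation (4) becomes
$$G(x)=p(t_1x_1,\dots,t_gx_g)\,G(x'),\qquad x'_i=c_{\sigma i}\,t_{\sigma i}\,x_{\sigma i}.$$
As before, $G(0,\dots,0)=Z_M$, $G(1,\dots,1)=1$, and $Z_{\bar M}=1/p(t_1,\dots,t_g)$. Iterating from $x=(1,\dots,1)$ gives the formula. ∎

## 4. The global formulas

For a scheme $W$ of finite type over $\mathbb Z$, put
$$\zeta^{\rm Serre}_W(s)=\prod_{w\text{ closed}}(1-|\kappa(w)|^{-s})^{-1},\qquad \Phi_r(W)=\prod_{n\ge1}\prod_{j=1}^r\zeta^{\rm Serre}_W\big(nr(s-1)+j\big).$$
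After reindexing, the formula of Proposition 3 reads
$$\zeta_A=\Phi_r\big(\operatorname{Spec}\,\text{centre}(A/\operatorname{rad}A)\big).\tag{5}$$

Let $X$ be a regular integral two-dimensional scheme of finite type over $\mathbb Z$. Let $\mathcal A$ be a maximal order on $X$ in a central simple algebra of degree $d$. The *ramification locus* $Y$ is the union of the curves at whose generic points $\mathcal A$ is not Azumaya. The *ramification cover* $\tilde Y$ is obtained by normalising each such curve, with generic point $\eta$, in the centre of $\mathcal A_\eta/\operatorname{rad}\mathcal A_\eta$. The degree of this cover is the *ramification index*.

**Theorem 5** (cf. [CL, Proposition 4.1 and Theorems 1.2, 1.3]).

*(a) If $\mathcal A$ is Azumaya, then $\zeta_{\mathcal A}=\Phi_d(X)$.*

*(b) Let $d$ be invertible on $X$, and let $Y$ be a regular curve with ramification index $e$. Then*
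$$\zeta_{\mathcal A}/\zeta_{M_d(\mathcal O_X)}=\Phi_{d/e}(\tilde Y)/\Phi_d(Y).$$

*(c) Let $X=\mathbb P^2_{\mathbb F_q}$ with $\gcd(d,q)=1$, and let $Y$ be a cubic with ramification index $e$. If $Y$ is singular, assume that the covers are totally ramified above its singularities. If $Y$ is smooth, assume that $\tilde Y$ is geometrically connected. Then*
$$\zeta_{\mathcal A}/\zeta_{M_d(\mathcal O_X)}=\Phi_{d/e}(Y)/\Phi_d(Y).$$

The connectedness assumption in (c) is also made in [CL, §5], where it is imposed during the proof by taking $q$ large. It cannot be omitted. If $Y=\{c=0\}$ is smooth and $l$ is a linear form, then the cyclic algebra $(\mathbb F_{q^3}/\mathbb F_q,\,c/l^3)$ has $\tilde Y=Y\otimes\mathbb F_{q^3}$. This cover has no $\mathbb F_q$-point, whereas $Y$ has one, so the right sides of (b) and (c) differ.

### 4.1. Standard facts in codimension one

Let $B$ be an order in a central simple algebra of degree $d$, over a discrete valuation ring with uniformiser $u$ and residue field $\kappa$. Put $F=\operatorname{rad}B$, and write $\#$ for the dual under the reduced trace form. Call $B$ *tame of index $e$* if:

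- $F$ is generated by a regular normal element, and $F^e=uB$;
- $B/F$ is a separable $\kappa$-algebra of degree $d/e$ over its centre, and the reduced trace of $B$ induces the reduced trace $B/F\to\kappa$;
- $(F^i)^\#=u^{-1}F^{1-i}$ for all $i\in\mathbb Z$.

These properties survive any extension of discrete valuation rings in which $u$ remains a uniformiser. Azumaya algebras are tame of index $1$.

If $B$ is maximal and $d$ is invertible in $\kappa$, then the centre of $B/F$ is a cyclic extension of $\kappa$, say of degree $e$. After completion and a finite unramified extension, $B$ becomes the ring of matrices that are block upper triangular modulo $u$, with $e$ equal diagonal blocks. For this one-dimensional theory, see [JW, §5], [Re, §39] and the summary in [CI, §2]. The three properties are read off from the block form, so $B$ is tame of index $e$.

We also use that maximal orders are reflexive and remain maximal at points of codimension one [AG, §1]. Reflexive lattices over a two-dimensional regular local ring are free, and are determined by their localisations at height-one primes.

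### 4.2. Finding the element $z$

**Lemma 6.** *Let $R$ be a complete regular local ring with finite residue field and regular parameters $u,v$. Let $A$ be an $R$-free order of degree $d$. Suppose that $A$ is tame of index $e$ at $(u)$, of index $f$ at $(v)$, and of index $1$ at all other height-one primes.*

*Put $O=R/(u)$ and $Q=A_{(u)}/\operatorname{rad}A_{(u)}$, and let $\tilde O$ be the integral closure of $O$ in the centre of $Q$. Suppose that $v\tilde O=\pi^f\tilde O$ for some $\pi\in\tilde O$.*

*Then $\operatorname{rad}\tilde O=\pi\tilde O$, and $A/zA\cong M_{d/e}(\tilde O)$ for some regular normal $z\in\operatorname{rad}A$.*

*Proof.* Let $F$ and $H$ be the radicals of $A_{(u)}$ and $A_{(v)}$. For $i,j\in\mathbb Z$, consider the reflexive lattice $A_{ij}=F^i\cap H^j\cap A[1/uv]$. Checking at height-one primes gives
$$A_{00}=A,\quad A_{ij}A_{kl}\subseteq A_{i+k,j+l},\quad A_{i,j+f}=vA_{ij},\quad A_{ij}^\#=(uv)^{-1}A_{1-i,1-j}.$$

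*Duality.* The quotient $\Lambda_{ij}=A_{ij}/A_{i+1,j}$ is a full $O$-lattice in $Q_i=F^i/F^{i+1}$. We claim that, for the trace pairing between $Q_i$ and $Q_{-i}$,
$$\Lambda_{ij}^\#=v^{-1}\Lambda_{-i,1-j}.\tag{6}$$
Since $\Lambda_{ij}$ is $O$-free, $A_{ij}$ has an $R$-basis $b_1,\dots,b_n$ such that $ub_1,\dots,ub_k,b_{k+1},\dots,b_n$ is a basis of $A_{i+1,j}$. Then $b_1,\dots,b_k$ give a basis of $\Lambda_{ij}$. The first $k$ dual basis vectors give a basis of $uA_{i+1,j}^\#/uA_{ij}^\#=v^{-1}\Lambda_{-i,1-j}$. This proves (6).

*The order $\Lambda=\Lambda_{00}$ is maximal.* Put $N=\Lambda_{01}=v\Lambda^\#$. Since $N^f\subseteq v\Lambda$, the lattice $\sum_{j=0}^{f-1}\tilde O\pi^{-j}N^j$ is an order containing $\Lambda$ and $\pi^{-1}N$. Enlarge it to a maximal order $\Gamma$. Elements of $\operatorname{rad}\Gamma$ are topologically nilpotent, so their traces lie in $vO$. Hence
$$v\Lambda^\#=N\subseteq\pi\Gamma\subseteq\operatorname{rad}\Gamma\subseteq v\Gamma^\#\subseteq v\Lambda^\#.$$
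Equality holds throughout, so $\Lambda=\Gamma$ and $N=\operatorname{rad}\Lambda=\pi\Lambda$.

Over a local field, a maximal order whose radical has a central generator is a full matrix ring over the valuation ring [Re, §§14, 17]. Thus $\Lambda\cong M_{d/e}(\tilde O)$ and $\operatorname{rad}\tilde O=\pi\tilde O$.

*The ideal $P=A_{10}$ is principal.* The $Q$-module $Q_1$ is free of rank one. So by (A), $\Lambda_{10}=\Lambda\bar z$ for some $\bar z$ that is invertible in the graded ring $\bigoplus_iQ_i$. Taking duals and using (6) gives $\Lambda_{-1,1}=\bar z^{-1}N$. Therefore
$$v\bar z^{-1}\in\bar z^{-1}N^f=\Lambda_{-1,1}N^{f-1}\subseteq\Lambda_{-1,f}=v\Lambda_{-1,0}.$$
So $\bar z$ and $\bar z^{-1}$ lift to elements $z\in P$ and $z'\in A_{-1,0}$ with $zz'\in1+P$.

Since $P^e\subseteq uA$, we have $P\subseteq\operatorname{rad}A$. Thus $zz'$ is a unit, and $z^{-1}=z'(zz')^{-1}\in A_{-1,0}$. It follows that $z^{-1}P$ and $Pz^{-1}$ lie in $A$. Hence $P=zA=Az$ and $A/zA=\Lambda$. ∎

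### 4.3. Proof of Theorem 5

By the Chinese remainder theorem, $\zeta_{\mathcal A}=\prod_x\zeta_{\hat{\mathcal A}_x}$, over the closed points $x$ of $X$. Fix $x$, and put $R=\hat{\mathcal O}_{X,x}$ and $A=\hat{\mathcal A}_x$. We compute $\zeta_A$ from Lemma 6, Lemma 2 and (5).

- **$x\notin Y$.** Apply Lemma 6 with both indices equal to $1$ and $\pi=v$. This gives $\zeta_A=\Phi_d(x)$.

- **$x$ is a regular point of $Y$.** Let $u$ define $Y$, and take $f=1$ and $\pi=v$. Lemma 6 shows that $\tilde Y\to Y$ is étale above $x$. The cover is Galois, so the points of the fibre $\tilde Y_x$ have isomorphic residue fields. This gives $\zeta_A=\Phi_{d/e}(\tilde Y_x)$.

- **$x$ is a node in case (c), with equation $uv=0$ in $R$.** Take $f=e$, and let $\pi$ be a uniformiser of the totally ramified extension $\tilde O$. This gives $\zeta_A=\Phi_{d/e}(x)$.

- **$x$ is a node in case (c), with conjugate branches.** The preceding case applies to $A'=A\otimes_RR'$, where $R'/R$ is the unramified quadratic extension. Radicals, tops and socles commute with this base change. So $A/\operatorname{rad}A$ is central simple over $\kappa(x)$, hence isomorphic to $M_{d/e}(\kappa(x))$. Its simple module stays simple under the base change, so $(*)$ for $I\otimes_RR'$ implies $(*)$ for $I$. Proposition 3 again gives $\zeta_A=\Phi_{d/e}(x)$.

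Multiplying over $x$ proves (a) and (b).

For (c), suppose first that $Y$ is smooth. Then $\tilde Y$ is a geometrically connected étale cover of $Y$, so it has genus one. A genus one curve over a finite field has a rational point, so $\tilde Y\to Y$ is an isogeny for suitable origins. Isogenous elliptic curves have the same zeta function, and (c) follows from (b).

Now let $Y$ be singular, with normalisation $Y^\nu$. Over $\bar{\mathbb F}_q$, each component of $Y^\nu$ is a projective line. Its cover is tame of degree $e>1$, totally ramified at the points above the singularities, and étale elsewhere.

By the Riemann–Hurwitz formula, a component cannot contain exactly one such point. This excludes the cuspidal cubic, a conic with a tangent line, and three concurrent lines. In the remaining cases all singularities are nodes, and each component of $Y^\nu$ has exactly two points above them. By Riemann–Hurwitz, its cover has genus zero.

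Over $\mathbb F_q$, therefore, $\tilde Y$ and $Y^\nu$ are disjoint unions of projective lines over the same finite fields, so they have the same zeta function. By total ramification, their points above the nodes correspond bijectively, with equal residue fields. Removing these points shows that the part of $\tilde Y$ above $Y_{\rm reg}$ has the same zeta function as $Y_{\rm reg}$. Hence
$$\prod_{x\in Y}\zeta_{\hat{\mathcal A}_x}=\Phi_{d/e}(Y_{\rm reg})\,\Phi_{d/e}(Y_{\rm sing})=\Phi_{d/e}(Y),$$
which proves (c). ∎
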